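\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oF}{\overline F}
\newcommand{\ass}[2]{\par\medskip\hangindent=0.7cm\hangafter=0\noindent{\bf (A.#1)}~#2\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent{\sc #1.}}

\begin{document}

\title{On stationarity, Omori's law and high level crossings\\ for stress release networks}
\author{Claude}
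\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X=\{X_t:t\ge0\}$ be the piecewise deterministic process of stress levels in a network of $d$ seismic faults, with loading vector $\mu$ and transfer matrix $C$. For networks with nonnegative transfers, and for those with reciprocal transfers of either sign, we prove that $X$ is ergodic if and only if $C$ has positive principal minors and $C^{-1}\mu>0$. The stress drops need no moments beyond the first. For exponential risk functions we then derive Omori's law in any dimension: the aftershocks of a large event converge to scale invariant point processes of intensity $\kappa/t$, where $\kappa$ is determined by a Skorokhod problem. For drops of Gutenberg--Richter type we find the exact tail of the stationary risk, the threshold-averaged asymptotics of Rice's crossing intensity, and the probability that a given fault triggers the next event when the risk is high. The upcrossings of a high risk level converge to a compound Poisson process.
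\end{abstract}

\noindent
{\em Keywords:} stress release network, piecewise-deterministic process, ergodicity, Omori's law, level crossings, Rice's formula, Skorokhod problem

\vspace{0.1cm}
\noindent
2020 Mathematics Subject Classification: Primary 60J76; secondary 60G55, 60G70, 86A15.

\section{Introduction}

Rice's formula \cite{Rice} expresses the intensity of level crossings of a stationary process through its law at a fixed time. Borovkov and Last \cite{BL12} extended it to $\R^d$-valued processes that follow a vector field $\mu$ between jumps. Under regularity assumptions, continuous crossings of a piece $B$ of a surface with unit normal $n$ have intensity
\begin{align}\label{rice}
\int_B|\langle n(x),\mu(x)\rangle|\,p(x)\,\mathcal H^{d-1}(dx),
\end{align}
where $p$ is the stationary density. In dimension one they had used such a formula in proving compound Poisson limits for crossings of high levels \cite{BL08}.

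The last example of \cite{BL12} is the stress release network of mathematical seismology. Faults are loaded linearly and rupture at rates depending on their stresses, and each rupture changes the stresses at other faults. A warning is to be issued when the total rupture rate exceeds a threshold. One wants to know how often this happens and which fault will rupture next. Formula \eqref{rice} reduces such questions to $p$. It does not say whether a stationary regime exists, and $p$ is unknown for general networks.

The one-node model, due to Vere-Jones \cite{VJ}, is well understood: see \cite{Zheng,Last} for ergodicity, \cite{BVJ} for stationary laws, and \cite{BF} for a version with added aftershocks. Networks have been fitted to earthquake catalogues and simulated since the 1990s \cite{LHB,BH01,BH03}. Borovkov and Bebbington \cite{BB} analysed two nodes, one of which feeds the other. They showed that this system reproduces Omori's law, the $1/t$ decay of the aftershock rate, in a form parallel to that of Dieterich \cite{Diet}. For networks with feedback we know of no stability criterion, no proof of Omori's law and no limit theorem for crossings. The rates are unbounded, high stress can be passed back and forth between nodes, and realistic stress drops have infinite variance.

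We solve these three problems, for any number of nodes, for networks in which the transfers are nonnegative, or reciprocal, or of arbitrary signs and subcritical in absolute value. The problems turn out to be linked. Viewed in logarithmic time, an aftershock sequence is itself a stress release network, with unit loading. Omori's law therefore follows from the stability of certain subnetworks, and these subnetworks in turn govern the high levels of the stationary process.

Some related models should be mentioned. Lotka--Volterra approximations for point processes with multiplicative interaction were studied in \cite{CR}, and recurrence criteria for reversible walks with exponential rates were found in \cite{JSV}. Zipf-type tails for the intensity of scalar nonlinear Hawkes processes were derived by asymptotic methods in \cite{KS}. For Hawkes networks with unrestricted signs, the existence of a stationary regime is undecidable \cite{BK}. Our proofs borrow from the theory of oblique reflection \cite{HR,DI,DW}, in particular the norms of Dupuis and Ishii and the use of homogeneous test functions. We also use the principle of a single big jump, familiar from queueing networks \cite{BaF}.

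Section 2 describes the model and states the results. They are proved in Section 3, and Section 4 contains examples.

\section{The main results}

Inequalities between vectors are componentwise. We write $|x|:=\sum_j|x_j|$, $x^*:=\max_jx_j$ and $\one:=(1,\ldots,1)$. Let $\mu\in\R^d$, and let $C$ be a real $d\times d$ matrix with positive diagonal and columns $c_1,\ldots,c_d$. The {\em stress release network} is the Markov process
\begin{align}\label{model}
X_t=X_0+\mu t-\sum_{j=1}^dc_j\sum_{n\le N_j(t)}\xi_{j,n},
\end{align}
defined up to a possible explosion. Here $N_j$ counts the {\em events} at node $j$ and has stochastic intensity $\psi_j(X^{(j)}_{t-})$.

\ass{1}{The {\em drops} $\xi_{j,n}$ are positive, and each is independent of everything preceding it. Their law $F_j$ has a density and mean one.}

Other finite means can be absorbed into the columns of $C$.

\ass{2}{The {\em risk functions} $\psi_j:\R\to(0,\infty)$ are continuous, with $\psi_j(-\infty)=0$ and $\psi_j(\infty)=\infty$.}

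Put $\lambda(x):=(\psi_1(x_1),\ldots,\psi_d(x_d))$. The {\em total risk} is $\Lambda:=|\lambda|$, and $\Theta:=\lambda/\Lambda$ describes how it is shared between the nodes. We call the network {\em stable} if, from every initial state, it does not explode and the law of $X_t$ converges in total variation to the same probability measure $\pi$.

Let $Q_{ij}:=|C_{ij}|/C_{jj}$ for $i\ne j$, and $Q_{jj}:=0$. We say that the network is
\begin{itemize}
\item {\em cooperative} if $C_{ij}\le0$ for $i\ne j$, so that events can only raise the stress elsewhere;
\item {\em reciprocal} if $b_iC_{ij}=b_jC_{ji}$ for some $b_1,\ldots,b_d>0$, as for elastic interactions;
\item {\em weakly coupled} if $Q$ has spectral radius less than one.
\end{itemize}

\begin{theorem}\label{stab}
Assume {\bf (A.1)} and {\bf (A.2)}.
\begin{enumerate}
\item[\rm(i)] A cooperative or reciprocal network is stable if and only if all principal minors of $C$ are positive and $C^{-1}\mu>0$.
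\item[\rm(ii)] A weakly coupled network is stable if and only if $C^{-1}\mu>0$.
\item[\rm(iii)] In any stable network $C$ is invertible, $\pi$ has a density, and the vector $\int\lambda\,d\pi$ of event rates equals $v:=C^{-1}\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The criterion includes the boundary cases, and it involves neither the risk functions nor the shapes of the $F_j$. It does not extend to all matrices; see Example~\ref{cyclic}.
\end{remark}

From now on we use the standard risk functions, which are exponentials of increasing affine functions. An affine change of each coordinate reduces them to $e^x$. For nonempty $S\subset\{1,\ldots,d\}$, let $C_S$ be the corresponding principal submatrix of $C$, and let $\kappa^S$ be the vector $C_S^{-1}\one$, extended by zeros outside $S$.

\ass{3}{One has $\psi_j(x)=e^x$ for all $j$. The network is weakly coupled, or it is reciprocal with positive principal minors. Moreover, $\kappa^S_j\ne0$ whenever $j\in S$.}

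The last requirement excludes only finitely many algebraic relations between the $C_{ij}$. A cooperative matrix with positive principal minors is weakly coupled and has $C_S^{-1}\ge0$ \cite[Ch.~6]{BP}. Thus every stable cooperative network with exponential risk satisfies {\bf (A.3)}.

Call $S$ {\em admissible} if $\kappa_j^S>0$ for all $j\in S$. By Theorem~\ref{stab}, the network on $S$ with matrix $C_S$ and loading $\one$ then has a stationary version $\{Y^S_s:s\in\R\}$. We give it zero risk outside $S$. The {\em Omori process of $S$} is the marked point process on $(0,\infty)$ obtained by moving each event of $Y^S$ from time $s$ to time $t=e^s$. Its law is invariant under dilations of time. Its stochastic intensity is $\lambda^S(t-)$, where
\begin{align}\label{omori}
\lambda^S(t):=\frac{\lambda(Y^S_{\log t})}{t},\qquad\text{so that}\qquad\BE\lambda^S(t)=\frac{\kappa^S}{t}.
\end{align}

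Which nodes take part in an aftershock sequence is decided by a deterministic problem. A {\em cascade from $y\in\R^d$} is a nonincreasing, locally Lipschitz function $\zeta:\R\to\R^d_+$ that vanishes on $[y^*,\infty)$ and satisfies
\begin{align}\label{sk}
y-C\zeta(h)\le h\one,\qquad \zeta_j'(h)=0\ \text{ for almost all $h$ with } j\notin S(h).
\end{align}
Here $S(h)$ is the set of coordinates in which the inequality is an equality. This is a Skorokhod problem, with the level $h$ running downwards.

\begin{proposition}\label{casc}
Under {\bf (A.3)} there is exactly one cascade from $y$. All but countably many $h$ are {\em regular}, in the sense that $\zeta$ is affine near $h$. At a regular $h<y^*$ the set $S(h)$ is locally constant and admissible, and $\zeta'(h)=-\kappa^{S(h)}$. In a cooperative network $S(h)$ grows as $h$ decreases, so $\zeta$ has at most $d$ affine pieces below $y^*$.
\end{proposition}

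\begin{theorem}\label{tomori}
Assume {\bf (A.1)} and {\bf (A.3)}, and let $\mu$ be arbitrary. Let $X_0=x^L$, where $x^L/L\to y$ as $L\to\infty$ and $y^*>0$. Let $\zeta$ be the cascade from $y$.
\begin{enumerate}
\item[\rm(i)] For each $h>0$, one has $N(e^{-hL})/L\to\zeta(h)$ in probability.
\item[\rm(ii)] Let $h\in(0,y^*)$ be regular, $S:=S(h)$, $t_L:=e^{-hL}$ and $0<t'<t''$. Then $X$ can be coupled with the Omori process of $S$ so that
$$
\sup_{t'\le t\le t''}\bigl|t_L\lambda(X_{t_Lt})-\lambda^S(t)\bigr|\to0\quad\text{in probability}
$$
and, with probability tending to one, the events of $t\mapsto X_{t_Lt}$ in $[t',t'']$ have the same times, nodes and drops as those of the Omori process.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
A main shock of size $L$ at node $k$ corresponds to $y=-c_k$. The theorem covers the range of time scales from the first aftershock up to the scale of the loading. Feedback leaves the Omori exponent equal to one. It determines the Omori constant, which changes when a node joins or leaves the sequence.
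\end{remark}

Finally we consider high levels in the stationary regime.

\ass{4}{One has $v=C^{-1}\mu>0$, and $X$ is stationary. There is a function $\oF$, regularly varying of index $-\alpha<-1$, such that $F_k((s,\infty))/\oF(s)\to\gamma_k\in[0,\infty)$ as $s\to\infty$, for each $k$. For some $i,k$ one has $\gamma_kC_{ik}<0$.}

Regular variation is the Gutenberg--Richter law. When drops are measured by the Benioff strain, the usual parameter values give $\alpha\approx4/3$. The last condition says that some node with heavy tailed drops loads another node.

Let $S_k(h)$ be the sets $S(h)$ of the cascade from $-c_k$. With $S$ ranging over the admissible sets, define
\begin{align}\label{weights}
\omega_S:=\sum_{k=1}^d\gamma_kv_k\int_0^\infty\alpha h^{\alpha-1}\,\I\{S_k(h)=S\}\,dh,\qquad a:=\sum_S\omega_S\kappa^S,
\end{align}
and define a finite nonzero measure on the unit simplex by
$$
\sigma(\cdot):=\sum_S\omega_S\,\BE\bigl[\Lambda(Y^S_0);\,\Theta(Y^S_0)\in\cdot\,\bigr].
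$$
By \eqref{omori}, $\int\theta\,\sigma(d\theta)=a$, and $\sigma$ has mass $|a|$. Let $\Xi_S$ be the number of connected components of $\{t>0:|\lambda^S(t)|>1\}$. We will see that $1\le\Xi_S<\infty$ a.s.

A {\em warning} at threshold $u$ is the left endpoint of a component of $\{t:\Lambda(X_t)>u\}$. For a function $g$ on the simplex, let $\nu_u(g)$ be the expected sum of $g(\Theta(X_t))$ over the continuous crossings $t\in(0,1]$ of the surface $\{\Lambda=u\}$. These are the isolated visits to the surface at which $X$ does not jump, as in \eqref{rice}.

\begin{theorem}\label{high}
Assume {\bf (A.1)}, {\bf (A.3)} and {\bf (A.4)}. Let $g\ge0$ be continuous on the unit simplex, and let $u\to\infty$.
\begin{enumerate}
\item[\rm(i)] One has
\begin{align}\label{tail}
\frac{u}{\oF(\log u)}\,\BE\bigl[g(\Theta(X_0));\,\Lambda(X_0)>u\bigr]\to\int g\,d\sigma .
\end{align}
In particular, $\BP(\Lambda(X_0)>u)\sim|a|\,\oF(\log u)/u$. Given $\Lambda(X_0)>u$, the probability that the next event occurs at node $j$ tends to $a_j/|a|$.
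\item[\rm(ii)] For every $b>1$,
$$
\frac{u}{\oF(\log u)}\int_u^{bu}\nu_w(g)\,\frac{dw}{w}\to\Bigl(1-\frac1b\Bigr)\int g(\theta)\,|\langle\mu,\theta\rangle|\,\sigma(d\theta).
$$
\item[\rm(iii)] The point process of positive warning times, multiplied by $\oF(\log u)$, converges in distribution to a compound Poisson process. Its points of multiplicity $n$ have intensity $\sum_S\omega_S\BP(\Xi_S=n)$. For some $\eta>0$, with probability tending to one, the first warning coincides with an event whose drop exceeds $\eta\log u$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The vector $a$ and the rate $\sum_S\omega_S$ of clusters of warnings are computed from $C,\mu,\alpha$ and the $\gamma_k$, without knowing any stationary density. If all nodes are loaded equally, (ii) gives the same triggering probabilities $a_j/|a|$ at a typical continuous crossing. Assertion (ii) is averaged over an arbitrarily narrow relative window of thresholds; we do not claim it for each single threshold.
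\end{remark}

\begin{remark}\rm
Unlike in \cite{BL08}, Rice's intensity does not give the time scale of the crossings: in the averaged sense of (ii), only a fraction $O(1/u)$ of the warnings is continuous. By (iii), a high threshold warns of aftershocks but not of the main shock.
\end{remark}

\section{Proofs}

The letters $K$ and $\delta$ denote positive constants whose values may change. Let $\xi_j$ have law $F_j$, and put $A(t):=\int_0^t\lambda(X_s)\,ds$. By the usual time change, $N_j$ and the inner sum in \eqref{model} are a unit rate Poisson process and its compound version, evaluated at $A_j(t)$. The generator of $X$ is $\cA=\partial_\mu+\cJ$, where $\partial_\mu$ is the upper right derivative along $\mu$ and
$$
\cJ f(x):=\sum_j\psi_j(x_j)\,\BE[f(x-\xi_jc_j)-f(x)].
$$
For Lipschitz $f$, the process $f(X_t)-\int_0^t\cA f(X_s)\,ds$ is a local martingale up to explosion. Suppose that $f\ge0$ and $\cA f\le K-\delta\Lambda$. Stopping at the $n$th event and letting $n\to\infty$, we get
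\begin{align}\label{count}
\BE_x|N(t)|=\BE_x|A(t)|\le K(f(x)+t).
\end{align}
In particular, there is then no explosion.

\subsection{Stability}

When $C$ is invertible we also use the coordinates $z=C^{-1}x$. In them the flow has velocity $v$, and an event at $j$ lowers only $z_j$. Let $W(z)$ be Lipschitz and positively homogeneous of degree one, and let it be $C^1$ near $\Gamma\setminus\{0\}$ for a closed cone $\Gamma$. The oscillation of $\nabla W$ on a ball of fixed radius about $z\in\Gamma$ tends to zero as $|z|\to\infty$. As $\BE\xi_j=1$, dominated convergence gives
\begin{align}\label{exp}
\cA W=\sum_j(v_j-\psi_j(x_j))\,\partial_jW(z)+o(\Lambda(x)),\qquad z\in\Gamma,\ |z|\to\infty .
\end{align}

The first lemma provides a smooth version of the norms in \cite{DI}. Its hypothesis is inherited by principal submatrices.

\begin{lemma}\label{norm}
Let $C$ be weakly coupled, or reciprocal with positive principal minors. Then all its principal minors are positive, and there is a norm $U$, of class $C^1$ off the origin, with $(Cz)_j\,\partial_jU(z)\ge0$ for all $j$ and $z\ne0$. For each $\eta>0$ there is an $\varepsilon>0$ such that, for either choice of sign,
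\begin{align}\label{sign}
\pm(Cz)_j\le\varepsilon U(z)\quad\Longrightarrow\quad\pm\partial_jU(z)\le\eta .
\end{align}
\end{lemma}

\pf{Proof}
In the reciprocal case $G:=(b_iC_{ij})$ is positive definite. Then $U(z):=\langle z,Gz\rangle^{1/2}$ has $\partial_jU=b_j(Cz)_j/U$.

In the weakly coupled case, the matrix with zero diagonal and entries $|C_{jk}|/C_{jj}$ is similar to $Q$. So there are a vector $r>0$ and a number $q\in(0,1)$ with $\sum_{k\ne j}|C_{jk}|r_k\le qC_{jj}r_j$ for all $j$. This diagonal dominance makes the principal minors positive. Let $U$ have the unit ball
$$
\Bigl\{z:\ \sum_j\bigl((|z_j|/r_j-q)^+\bigr)^2\le(1-q)^2\Bigr\},
$$
whose boundary is $C^1$. On this boundary $|z_k|\le r_k$ for all $k$. Also $\partial_jU(z)\ne0$ there only if $|z_j|>qr_j$, and then both $\partial_jU(z)$ and $(Cz)_j$ have the sign of $z_j$.

By continuity, $\partial_jU=0$ where $(Cz)_j=0$. Now \eqref{sign} follows from the compactness of the unit sphere.\qed

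\begin{lemma}\label{small}
Suppose that $C$ is invertible and $v>0$, and let $B$ be a closed ball. For each sufficiently large $t$ there is an $\varepsilon>0$ such that $\BP_x(X_t\in dx')\ge\varepsilon\,dx'$ on $B$, for all $x\in B$.
\end{lemma}

\pf{Proof}
Each $F_j$ dominates a nonzero measure $F_j'$ with bounded density and bounded support. The convolution square of $F'_j$ has a continuous density, positive on some interval $(s_j,s_j')$ with $s_j>0$. Its $2n$th convolution power thus has a continuous density that is positive on $(ns_j,ns'_j)$. For large $t$ we can choose $n=n_j$ so that this interval contains the $j$th coordinate of $vt-C^{-1}(x'-x)$ for all $x,x'\in B$.

Consider the histories on $[0,t]$ with $2n_j$ events at node $j$ for each $j$, and with drops drawn from the $F'_j$. Along them $X$ stays in a compact set, so the likelihood of the event times is bounded below. Integrating over the times and the drops gives the assertion.\qed

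\pf{Proof of Theorem \ref{stab}}
{\em Sufficiency.} Under the conditions in (i) or (ii), Lemma~\ref{norm} applies. Choose $R$ so that $\psi_j\le v_j/2$ on $(-\infty,-R]$ and $\psi_j\ge2v_j$ on $[R,\infty)$. If $|x_j|\ge R$, then $(v_j-\psi_j)\partial_jU\le-v_j|\partial_jU|/2$. If $|x_j|<R$, then $\psi_j$ is bounded, and $\partial_jU\to0$ as $|z|\to\infty$ by \eqref{sign}. Euler's identity gives $|\nabla U|\ge\delta$. Therefore
$$
\sum_j(v_j-\psi_j)\,\partial_jU\le-\delta+o(1).
$$
Put $V:=U(z)+\varepsilon\sum_jz_j$. For small $\varepsilon>0$ we have $V\ge\delta|z|$. By \eqref{exp},
$$
\cA V\le-\delta+\varepsilon|v|-\varepsilon\Lambda+o(1+\Lambda),
$$
with $\delta$ independent of $\varepsilon$. Hence, for small $\varepsilon$ and some $\delta'>0$, we have $\cA V\le-\delta'(1+\Lambda)$ outside a closed ball $B$, while $\cA V$ is bounded on $B$. By \eqref{count} there is no explosion.

By Lemma~\ref{small}, $B$ is a small set and the skeleton chains are irreducible. Negative drift outside a closed small set implies positive Harris recurrence \cite[III, Theorem 4.2]{MT}. Together with an irreducible skeleton, this implies convergence in total variation \cite[II, Theorem 6.1]{MT}. So the network is stable.

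We record a consequence for later use. The mean hitting time of $B$ from $x$ is at most $K(1+|x|)$, and $\BE_x|X_t|$ is bounded on $B$ for fixed $t$. Repeated trials with the minorization of Lemma~\ref{small} therefore give a randomized stopping time $T$, with $\BE_xT\le K(1+|x|)$, such that $X_T$ is uniform on $B$ and independent of $T$. Splitting according to whether $T\le t/2$, we obtain
\begin{align}\label{mix}
\|\BP_x(X_t\in\cdot)-\pi\|_{TV}\le K(1+|x|)/t+o(1),\qquad t\to\infty,
\end{align}
where the $o(1)$ term does not depend on $x$.

\smallskip
{\em Assertion} (iii). Let the network be stable. If $w^\top C=0$ with $w\ne0$, then $\langle w,X_t\rangle=\langle w,X_0+\mu t\rangle$. This rules out a common limit for all initial states, so $C$ is invertible.

The stationary version is ergodic. Hence $A_j(t)/t$, and with it the sum of the drops at $j$ divided by $t$, converges a.s.\ to $\int\lambda_j\,d\pi\in(0,\infty]$. Since $C^{-1}(X_t-X_0)/t\to0$ in probability, this limit is $v_j$. In particular $v>0$. On the event that every node has had an event by time $t$, the law of $X_t$ is absolutely continuous, because the drops have densities and $C$ is invertible. The probability of this event tends to one, so $\pi$ has a density.

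\smallskip
{\em Necessity.} It remains to prove that the principal minors are positive in (i). We first show that, in a stable network,
\begin{align}\label{no}
\begin{array}{c}\text{no Lipschitz function $W$ that is unbounded above}\\ \text{satisfies $\cA W>0$ on $\{W>R\}$ for some $R$.}\end{array}
\end{align}
Otherwise $f:=(W-R)^+$ has $\cA f\ge0$ everywhere and $\cA f\ge\cA W>0$ on $\{W>R\}$. By Lemma~\ref{small}, $\pi$ charges this open set. As $\int\Lambda\,d\pi<\infty$, the stationary increment $f(X_1)-f(X_0)$ is integrable, with mean $\int\cA f\,d\pi>0$. But an integrable difference of identically distributed variables has mean zero.

Let the network be cooperative, and suppose that $Q$ has spectral radius $q\ge1$. Take a left eigenvector $w\ge0$ for $q$. Then $\langle w,c_j\rangle=-(q-1)w_jC_{jj}$, so $q>1$ because $C$ is invertible. The function $W:=\langle w,x\rangle$ has
$$
\cA W=\langle w,\mu\rangle+(q-1)\sum_jw_jC_{jj}\psi_j(x_j),
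$$
which is positive when $W$ is large. This contradicts \eqref{no}. Thus the network is weakly coupled, and its principal minors are positive.

Let the network be reciprocal, and suppose that $G=(b_iC_{ij})$ is not positive definite. Being invertible, it has a negative eigenvalue. Choose a basis $w^1,\ldots,w^d$ of strictly positive vectors and put
$$
P(z):=\sum_k\langle w^k,z\rangle\,|\langle w^k,z\rangle|,\qquad H(z):=-\tfrac12\langle z,Gz\rangle-\varepsilon P(z).
$$
These functions are $C^1$ and positively homogeneous of degree two, and $\delta|z|\le\partial_jP\le K|z|$. With constants independent of $\varepsilon$,
$$
\sum_j(v_j-\psi_j)\partial_jH=\sum_j(\psi_j-v_j)(b_jx_j+\varepsilon\partial_jP)\ge\delta|z|-K+\varepsilon\delta|z|\Lambda-\varepsilon K|z|.
$$
Fix $\varepsilon>0$ so small that $H$ takes a positive value and that, for some $\delta'>0$, the right-hand side exceeds $\delta'|z|(1+\Lambda)$ for large $|z|$. With $\|\cdot\|$ the Euclidean norm, put
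$$
W:=\bigl(\max\{H,\eta^2\|z\|^2/4\}\bigr)^{1/2}-\eta\|z\|.
$$
This function is Lipschitz, and it is unbounded above for small $\eta>0$. Near the nonzero points of the cone $\{W\ge0\}$ it equals $\sqrt H-\eta\|z\|$. Since $\sqrt H\le K|z|$, \eqref{exp} gives $\cA W\ge(\delta-K\eta-o(1))(1+\Lambda)$ on this cone, with $\delta$ and $K$ independent of $\eta$. For small $\eta$ this contradicts \eqref{no}.\qed

\subsection{Omori's law}

We now assume {\bf (A.3)} and write $\ell:=\log\Lambda$, so that $0\le\ell(x)-x^*\le\log d$. An event may raise $\ell$ on average, because its transfers can be large. The next lemma removes this difficulty by a bounded correction.

\begin{lemma}\label{level}
There is a Lipschitz function $m\ge0$ such that $|m-\ell^+|\le K$ and $\cJ m\le K-\delta\Lambda$. Hence $\cA m\le K-\delta\Lambda$, and \eqref{count} holds with $f=m$, for any loading.
\end{lemma}

\pf{Proof}
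A matrix with positive principal minors maps some positive vector to a positive vector \cite[Section 3.3]{CPS}. Applying this to $C_S^\top$, we find $\varepsilon\in(0,1)$ and, for each nonempty $S$, a probability vector $w^S$ supported by $S$ such that $w^S_j\ge\varepsilon$ and $\langle w^S,c_j\rangle\ge\varepsilon$ for $j\in S$. With $\beta:=3/\varepsilon$, put
$$
m_0(x):=\max_S\bigl(\langle w^S,x\rangle+\beta^{|S|}\bigr).
$$
Then $m_0(x)-x^*$ is bounded. We claim that a maximizing $S$ contains every $j$ with $x_j\ge x^*-1$. We may assume that $x^*=0$. Then $0<m_0(x)\le\beta^{|S|}$, and the first inequality gives $x_i\ge-\beta^{|S|}/\varepsilon$ for $i\in S$. If $j\notin S$ and $x_j\ge-1$, the set $S\cup\{j\}$ yields at least $\beta^{|S|+1}-\beta^{|S|}/\varepsilon>\beta^{|S|}$. This contradiction proves the claim.

Thus $\langle c_j,\nabla m_0\rangle\ge\varepsilon$ almost everywhere on $\{x_j\ge x^*-1\}$. Let $m_1$ be the convolution of $m_0$ with a smooth probability density on $[-1/4,1/4]^d$, and let $m_R(x):=Rm_1(x/R)$. The first derivatives of $m_R$ are bounded uniformly in $R$, and the second derivatives are $O(1/R)$. For $x_j\ge x^*-R/2$ it follows that
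$$
\BE[m_R(x-\xi_jc_j)-m_R(x)]\le-\varepsilon+K\,\BE\min\{\xi_j,\xi_j^2/R\}.
$$
For the other nodes this expectation is at most $K$, and their total risk is at most $de^{-R/2}\Lambda$. So we can fix $R$ with $\cJ m_R\le-\varepsilon\Lambda/2$.

Take $m:=m_R^+$. When $m(x)>0$, passing to the positive part adds at most $\BE(K\xi_j-m(x))^+$ to each mean increment. Thus $\cJ m\le-\varepsilon\Lambda/4$ where $m$ is large. Elsewhere $\Lambda$ is bounded.\qed

\begin{lemma}\label{comp}
Let $\Delta(t)=\int_0^t(f-g+r)\,ds$ on an interval $[0,T]$, where $f,g,r$ are $\R^d$-valued, $f,g\ge0$, $\int(|f|+|g|)\le M$ and $\int|r|\le\varepsilon$. Suppose that, almost everywhere, $(C\Delta)_j\le\varepsilon$ on $\{f_j>0\}$ and $(C\Delta)_j\ge-\varepsilon$ on $\{g_j>0\}$. Then, for fixed $M$, $\sup|\Delta|$ is bounded by a quantity that tends to zero with $\varepsilon$.
\end{lemma}

\pf{Proof}
Fix $\eta>0$. If $\varepsilon$ is small, \eqref{sign} gives $\frac{d}{dt}U(\Delta)\le\eta(|f|+|g|)+K|r|$ almost everywhere on $\{U(\Delta)\ge\eta\}$. Hence $U(\Delta)\le\eta(1+M)+K\varepsilon$.\qed

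\pf{Proof of Proposition \ref{casc}}
Apply Lemma~\ref{comp} to the difference of two solutions, with $y^*-h$ as time. This proves uniqueness on any half-line $[h,\infty)$.

Suppose that $\zeta$ is defined down to a level $h\le y^*$, and let $S=S(h)$. Linear complementarity problems with positive principal minors are solvable \cite[Section 3.3]{CPS}. So there is a $\kappa\ge0$, supported by $S$, such that $(C\kappa)_j\ge1$ on $S$, with equality where $\kappa_j>0$. Then $\zeta(h-s):=\zeta(h)+s\kappa$ extends the solution for small $s>0$. The vector $\kappa$ is determined by its support, so the possible slopes are bounded. The solution therefore also extends to limits of levels, and hence to $\R$. By uniqueness it is affine immediately below every level. Thus only countably many levels are not regular.

If $S(h)$ were empty for some $h<y^*$, then $\zeta$ would be constant between $h$ and the nearest higher level with an equality. This would violate \eqref{sk} at $h$. Near a regular $h$, each coordinate of $y-C\zeta(h)-h\one$ is affine and nonpositive, so it is either identically zero or negative. Hence $S(h)$ is locally constant, and differentiation gives $-\zeta'(h)=\kappa^{S(h)}\ge0$. By {\bf (A.3)}, $S(h)$ is admissible. In the cooperative case we can always take $\kappa=\kappa^S$ above, so no node leaves $S(h)$.\qed

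\pf{Proof of Theorem \ref{tomori}}
{\em Reduction to $\mu=0$.} The process $X_t-\mu t$ is the unloaded network with its rates multiplied by $e^{\mu_jt}$. Couple the two by thinning. For $T\le1$ they disagree before time $T$ at a rate at most $KT\Lambda$. By \eqref{count}, the probability of a disagreement is $O(TL)$. This tends to zero for $T=e^{-hL/2}$, so we may assume that $\mu=0$.

Then $Y_s:=X_{e^s}+s\one$ has velocity $\one$, and node $j$ has intensity $\exp(Y^{(j)}_{s-})$ in the time $s$. So $Y$ is a stress release network with matrix $C$ and loading $\one$. Put $\bar h:=y^*+1$. With probability tending to one there is no event before $s_0:=-\bar hL$. We may therefore start $Y$ at time $s_0$ from $x^L+s_0\one$, where $m$ is bounded in $L$.

\smallskip
{\em Assertion} (i). For $0\le h\le\bar h$ put
$$
\bar Y(h):=\frac{Y_{-hL}}{L},\qquad\bar A(h):=\frac1L\int_{s_0}^{-hL}\lambda(Y_s)\,ds .
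$$
By \eqref{count}, $\BE|\bar A(0)|\le K$. The functional law of large numbers gives, uniformly in $h$ and in probability,
\begin{align}\label{lln}
\bar Y(h)=y-h\one-C\bar A(h)+o(1),\qquad N(e^{-hL})/L=\bar A(h)+o(1).
\end{align}

Next we show that $\bar Y\le o(1)$ in the same sense. Fix $\varepsilon>0$. Let $\varphi\ge0$ be smooth and convex, vanish exactly on $(-\infty,\varepsilon]$, and have bounded first and second derivatives. For $f:=L\varphi(m/L)$, the generator of $Y$ satisfies
$$
\cA f\le\varphi'(m/L)\,\cA m+K\Lambda\max_j\BE\min\{\xi_j,\xi_j^2/L\}\le o(1)\Lambda,
$$
since $\cA m\le0$ on $\{m\ge\varepsilon L\}$ for large $L$. Stop when $m$ reaches $2\varepsilon L$. The probability that this happens by $s=0$ is at most $o(1)\,\BE|\bar A(0)|/\varphi(2\varepsilon)$, which tends to zero.

Let $\Delta:=\bar A-\zeta$. By \eqref{lln},
$$
C\Delta=(y-h\one-C\zeta)-\bar Y+o(1).
$$
Fix $\varepsilon>0$ again, and let $h$ decrease. With probability tending to one, $(C\Delta)_j\le\varepsilon$ wherever $\bar Y_j\ge-\varepsilon/2$, and $(C\Delta)_j\ge-\varepsilon$ wherever $\zeta_j$ grows. The total growth of $\bar A_j$ on $\{\bar Y_j<-\varepsilon/2\}$ is at most $\bar he^{-\varepsilon L/2}$. As $|\bar A(0)|$ is tight, Lemma~\ref{comp} shows that $\Delta\to0$ uniformly in probability. This proves (i), and also that $\bar Y(h)\to y-h\one-C\zeta(h)$ uniformly.

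\smallskip
{\em Assertion} (ii). Choose $\varepsilon>0$ so that $S(\cdot)=S$ on $[h-\varepsilon,h+\varepsilon]\subset(0,y^*)$. Let $[s_1,s_2]$ be the corresponding interval of times $s$. With probability tending to one, $Y^{(j)}\le-\delta L$ on $[s_1,s_2]$ for all $j\notin S$, and these nodes have no events there. With such probability, the coordinates in $S$ therefore agree on $[s_1,s_2]$ with the network on $S$ started from their values at $s_1$. These values are $o(L)$ in probability.

The time from $s_1$ to $\log(t_Lt')$ is $\varepsilon L+O(1)$. By \eqref{mix}, the law of the network on $S$ at time $\log(t_Lt')$ converges to its stationary law in total variation. Couple it with a copy of $Y^S$ from then on. Since $t_L\lambda(X_{t_Lt})=\lambda(Y_{\log t_L+\log t})/t$, assertion (ii) follows.\qed

\subsection{High levels}

Assume also {\bf (A.4)}, write $u=e^L$, and fix $p$ with $1<p<\min\{\alpha,2\}$. Then $\BE\xi_j^p<\infty$. Let $\tau_h:=\inf\{t\ge0:\ell(X_t)\le h\}$. For $h'\ge0$ put $m^{h'}(x):=m(x-h'\one)$. Shifting the state by $h'\one$ multiplies all rates by $e^{h'}$, so Lemma~\ref{level} gives $\cA m^{h'}\le Ke^{h'}-\delta\Lambda$. We can therefore fix $h_0>0$ such that
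\begin{align}\label{down}
\cA m^{h'}\le-\delta\Lambda\quad\text{on }\{\ell>h_0+h'\},\qquad h'\ge0 .
\end{align}
Write $\tau:=\tau_{h_0}$. Let $\Xi^L$ be the number of components of $\{t\in[0,\tau):\Lambda(X_t)>u\}$, and put
$$
q_L(x):=u\,\BE_x\int_0^\tau g(\Theta(X_t))\,\I\{\Lambda(X_t)>u\}\,dt .
$$

\begin{lemma}\label{fall}
Uniformly in $x$, for $h\ge h_0$, $R\ge1$ and large $L$,
$$
\BE_x\tau_h\le Ke^{-h},\qquad\BP_x\Bigl(\sup_{t<\tau}\ell(X_t)>\ell(x)+R\Bigr)\le KR^{1-p},\qquad q_L(x)\le K\,\BP_x(\Xi^L\ge1).
$$
\end{lemma}

\pf{Proof}
Let $h'=h-h_0$ and $f:=1-\exp(-m^{h'})\in[0,1]$. On $\{\ell>h\}$ we have $m^{h'}\le\ell-h'+K$. There, concavity and \eqref{down} give $\cA f\le-\delta\Lambda\exp(-m^{h'})\le-\delta'e^{h}$. The first bound follows.

For $t<\tau$ we have $m(X_t)\le m(x)-\delta|A(t)|+M_t$, where $M$ is the compensated sum of the jumps of $m(X)$. These jumps are at most $K$ times the drops. The Burkholder--Davis--Gundy inequality and the bound $[M]^{p/2}\le\sum|\Delta M|^p$ give
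$$
\BE\sup\{|M_t|^p:\ |A(t)|\le n\}\le Kn .
$$
A rise of $\ell$ by $R$ requires $M_t\ge R-K+\delta|A(t)|$ for some $t$. Split the range of $|A(t)|$ at the points $2^iR$, $i\ge0$. For large $R$ the probability is then at most $K\sum_i(2^iR)^{1-p}$, which is the second bound.

Fix $R$ for which the second bound is at most $1/2$. Whenever $\ell$ exceeds $L$, it falls to $L-R$ or below in mean time at most $Ke^R/u$. After that, it exceeds $L$ again before $\tau$ with probability at most $1/2$. Summing a geometric series gives the third bound.\qed

\begin{lemma}\label{one}
Let $X_0=x^L$, with $x^L/L\to y$. If $y^*<1$, then $q_L(x^L)\to0$ and $\Xi^L\to0$ in probability. If $y^*>1$, the level $1$ is regular for the cascade from $y$, and $S=S(1)$, then
$$
q_L(x^L)\to\BE\bigl[\Lambda(Y_0^S)\,g(\Theta(Y_0^S))\bigr],\qquad\Xi^L\to\Xi_S\ \text{ in distribution}.
$$
\end{lemma}

\pf{Proof}
The first case follows from Lemma~\ref{fall}. For the second, note that $Y^S_s/s\to0$ a.s.\ as $s\to\pm\infty$, by the ergodic theorem for the drops. Hence $|\lambda^S(t)|$ tends to $\infty$ as $t\to0$ and to $0$ as $t\to\infty$. Between events $\lambda^S$ is constant, and a.s.\ none of its values has norm one, because $Y_0^S$ has a density. In particular $1\le\Xi_S<\infty$.

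Split time at $\varepsilon/u$ and $M/u$. If $\tau_L\le\varepsilon/u$, then with conditional probability at least $e^{-2\varepsilon}$ there is no further event by time $\varepsilon/u$, and $\Lambda(X_{\varepsilon/u})\le2u$. Theorem~\ref{tomori}(ii), with $h=1$, gives
$$
\limsup_{L\to\infty}\BP(\tau_L\le\varepsilon/u)\le e^{2\varepsilon}\,\BP(\Lambda(Y_0^S)\le2\varepsilon).
$$
So, for small $\varepsilon$, the risk is likely to stay above $u$ during the first period. This period contributes at most $K\varepsilon$ to $q_L$.

On $[\varepsilon/u,M/u]$ use the coupling of Theorem~\ref{tomori}(ii). With probability tending to one, $\ell>h_0$ throughout this period, and the conditions $\Lambda(X_{t/u})>u$ and $|\lambda^S(t)|>1$ define the same subset of $[\varepsilon,M]$. The values of $\Theta$ converge as well.

Finally, $\ell(X_{M/u})-L$ converges in distribution to $\ell(Y^S_0)-\log M$. Apply the Markov property and Lemma~\ref{fall}. The probability of an exceedance in $[M/u,\tau)$, and the contribution of this period to $q_L$, vanish as $L\to\infty$ and then $M\to\infty$. Thus $\Xi^L\to\Xi_S$, and by bounded convergence
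$$
q_L(x^L)\to\int_0^\infty\BE\bigl[g(\Theta(Y_0^S));\,\Lambda(Y_0^S)>t\bigr]\,dt,
$$
which is the asserted limit.\qed

\pf{Proof of Theorem \ref{high}}
Extend $X$ to a stationary process on $\R$, with natural filtration $(\cF_t)$. Let $K_1$ be such that a drop $\xi$ changes $m$ by at most $K_1\xi$. Fix $\eta>0$ with
$$
K_1(\alpha+2)\eta<p-1,\qquad\eta\max_{i,k}|C_{ik}|<1 .
$$
Call an event {\em large} if its drop exceeds $\eta L$. Put $I_t:=0$ if there is a large event at some $s\le t$ with $\ell(X)>h_0$ throughout $[s,t]$. Otherwise put $I_t:=1$ and call $t$ {\em quiet}. A large event at a time $s$ with $I_{s-}=1$ is a {\em main shock}. Its {\em episode} is the half-open interval, possibly empty, from $s$ to the first time $t\ge s$ with $\ell(X_t)\le h_0$.

The process visits $\{\ell\le h_0\}$ at arbitrarily early times, and only finitely many events separate the last such visit from time $0$. So the episodes partition $\{t:I_t=0\}$, and $I_0\to1$ a.s.\ as $L\to\infty$. The pair $(X,I)$ is stationary and ergodic.

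\smallskip
{\em Quiet times.} We use an exponential bound with truncation, of Fuk--Nagaev type. Let $\chi:=(\alpha+2)L^{-1}\log L$, and let $\Delta$ be the change of $m$ caused by a drop $\xi_j$. Since $e^x-1-x\le|x|^pe^{|x|}$, the choice of $\eta$ gives, uniformly in the state,
$$
\BE[e^{\chi\Delta};\,\xi_j\le\eta L]-1\le\chi\,\BE[\Delta;\,\xi_j\le\eta L]+K\chi^pL^{K_1(\alpha+2)\eta}=\chi\,(\BE\Delta+o(1)).
$$
Consider $f_t:=I_te^{\chi m(X_t)}$. It is set to zero at each main shock, and it restarts from a value at most $K$ at the end of the episode. Apart from the restarts, its drift at quiet times is at most
$$
\chi e^{\chi m}(\cA m+o(1)\Lambda)\le K-\delta\chi\Lambda e^{\chi m}.
$$
There are at most $1+|N(T)|$ restarts in $(0,T]$. By \eqref{count}, every stopping time $\rho$ with values in $[0,T]$ thus satisfies
\begin{align}\label{quiet}
\BE\Bigl[f_\rho+\delta\chi\int_0^\rho\Lambda(X_t)f_t\,dt\,\Big|\,\cF_0\Bigr]\le e^{\chi m(X_0)}+K(1+m(X_0)+T).
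\end{align}
Take $\rho=T\to\infty$. The ergodic theorem and Fatou's lemma give $\BE[\Lambda(X_0)f_0]\le K/\chi$. At quiet times with $\Lambda\ge u$ we have $f\ge\delta L^{\alpha+2}$. Hence
\begin{align}\label{q1}
u\,\BP(I_0=1,\ \Lambda(X_0)>u)\le KL^{-\alpha-1}=o(\oF(L)).
\end{align}
Stopping in \eqref{quiet} at the first such time also gives, for each fixed $T$,
\begin{align}\label{q2}
\BP\bigl(\Lambda(X_t)>u\text{ at some quiet }t\in[0,T/\oF(L)]\bigr)\to0 .
\end{align}

\smallskip
{\em Assertion} (i). Campbell's formula for the main shocks and the strong Markov property give
\begin{align}\label{camp}
u\,\BE\bigl[(1-I_0)g(\Theta(X_0));\,\Lambda(X_0)>u\bigr]=\BE\Bigl[I_0\sum_k\lambda_k(X_0)\int_{\eta L}^\infty q_L(X_0-sc_k)\,F_k(ds)\Bigr].
\end{align}
Put $s=rL$. On $(\eta,\infty)$, the law of $\xi_k/L$ divided by $\oF(L)$ converges weakly to $\gamma_k\alpha r^{-\alpha-1}dr$. By scaling, the cascade from $-rc_k$ has the set $S_k(1/r)$ at level $1$. For all but countably many $r$, Lemma~\ref{one} gives the limit of $q_L(X_0-r_LLc_k)$ along every sequence $r_L\to r$. The $q_L$ are uniformly bounded. Substituting $h=1/r$, we find that the inner integral in \eqref{camp}, divided by $\oF(L)$, converges boundedly to
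$$
\gamma_k\sum_S\BE\bigl[\Lambda(Y_0^S)g(\Theta(Y_0^S))\bigr]\int_0^{1/\eta}\alpha h^{\alpha-1}\,\I\{S_k(h)=S\}\,dh .
$$
The set $S_k(h)$ is empty for $h\ge1/\eta$, and $\BE\lambda_k(X_0)=v_k$. Dominated convergence and \eqref{q1} now prove \eqref{tail}. From a state $x$, the next event is at $j$ with probability $\Theta_j(x)+o(1)$, uniformly as $\Lambda(x)\to\infty$. Taking $g=1$ and $g(\theta)=\theta_j$ completes the proof of (i).

\smallskip
{\em Assertion} (ii). Between events, $t\mapsto\ell(X_t)$ is convex with derivative $\langle\mu,\Theta(X_t)\rangle$. Apply the coarea formula on each such interval, as in \cite{BL12}, and take expectations. This gives
$$
\int_u^{bu}\nu_w(g)\,\frac{dw}{w}=\BE\bigl[g(\Theta(X_0))\,|\langle\mu,\Theta(X_0)\rangle|;\ u<\Lambda(X_0)\le bu\bigr].
$$
This integrated form of \eqref{rice} needs no regularity of the density. Now use \eqref{tail} at $u$ and at $bu$, together with $\oF(\log bu)\sim\oF(\log u)$.

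\smallskip
{\em Assertion} (iii). By \eqref{q2}, and since $I_0\to1$, only the warnings in episodes starting after time $0$ matter. Mark each main shock by the number of warnings in its episode. For $D\subset\{1,2,\ldots\}$ put
$$
J_L(x,D):=\sum_k\lambda_k(x)\int_{\eta L}^\infty\BP_{x-sc_k}(\Xi^L\in D)\,F_k(ds).
$$
As in (i), Lemma~\ref{one} shows that $I_0J_L(X_0,D)/\oF(L)$ converges in mean to a function of $X_0$ with expectation $\sum_S\omega_S\BP(\Xi_S\in D)$. By stationarity and the ergodic theorem,
\begin{align}\label{compens}
\int_0^{T/\oF(L)}I_t\,J_L(X_t,D)\,dt\to T\sum_S\omega_S\BP(\Xi_S\in D)\quad\text{in probability}.
\end{align}

Now delete the episodes from the time axis, that is, use the clock $\int_0^tI_s\,ds$. In the time-changed filtration each mark is revealed together with its main shock, and the marked point process has stochastic intensity $J_L$. Since $\BE(1-I_0)\to0$, the time deleted from $[0,T/\oF(L)]$ is $o(1/\oF(L))$ in probability. So the two clocks are asymptotically the same, and each episode shrinks to a point after scaling. If the compensators of marked point processes converge in probability to a deterministic limit that is continuous in time, then the processes converge to the corresponding Poisson process (\cite{Brown}, \cite[Ch.~VIII]{JS}). Hence \eqref{compens} yields the compound Poisson limit.

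Lastly, consider main shocks that leave $\ell\le L$ but whose episodes contain a warning. Their intensity is $o(\oF(L))$, by the argument used for \eqref{camp}. Indeed, for $(-rc_k)^*>1$ the shock leaves $\ell>L$ when $L$ is large, and for $(-rc_k)^*<1$ the first case of Lemma~\ref{one} applies. The time of the first warning, multiplied by $\oF(L)$, is tight because $\sum_S\omega_S>0$. This proves the last statement.\qed

\section{Examples}

The first two examples evaluate the constants. The third shows that the structural hypothesis in Theorem~\ref{stab}(i) cannot be dropped.

\begin{example}\rm
Let $d=2$, $C_{11}=C_{22}=1$, $C_{12}=-r_{12}$ and $C_{21}=-r_{21}$, with $r_{12}r_{21}>-1$. The case $r_{12}=0$ is the one-way arrangement of \cite{BB}. The network is reciprocal or weakly coupled. It is therefore stable if and only if
$$
r_{12}r_{21}<1,\qquad\mu_1+r_{12}\mu_2>0,\qquad\mu_2+r_{21}\mu_1>0 .
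$$
Suppose that it is stable, that both transfers are positive and that Theorem~\ref{high} applies. Then $S_1(h)=\{2\}$ for $0<h<r_{21}$, and $S_2(h)=\{1\}$ for $0<h<r_{12}$. So $a=(\gamma_2v_2r_{12}^\alpha,\ \gamma_1v_1r_{21}^\alpha)$.
\end{example}

\begin{example}\rm
Take three segments in a row, each passing a fraction $r>0$ of its drop to each neighbour. Thus $C_{jj}=1$, $C_{ij}=-r$ for $|i-j|=1$, and $C_{13}=C_{31}=0$. For $\mu>0$ the network is stable if and only if $r<1/\sqrt2$. Assume this, and take exponential risk.

Put $h_1:=r^2/(1+r)$. The cascade from $-c_1$ has $S_1(h)=\{2\}$ for $h_1<h<r$ and $S_1(h)=\{2,3\}$ for $0<h<h_1$. So, after a shock of size $L$ at the first segment, the aftershocks are at first confined to the middle one and have limiting rate $1/t$. At time $\exp(-(h_1+o(1))L)$ they spread to the third segment, and the total rate becomes $2/((1-r)t)$. A shock in the middle gives $S_2(h)=\{1,3\}$ for $0<h<r$. If {\bf (A.4)} holds with all $\gamma_k=1$, then \eqref{weights} yields
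$$
a_1=v_2r^\alpha+\frac{v_3h_1^\alpha}{1-r},\qquad a_2=(v_1+v_3)\Bigl(r^\alpha+\frac{rh_1^\alpha}{1-r}\Bigr),\qquad a_3=v_2r^\alpha+\frac{v_1h_1^\alpha}{1-r}.
$$
Clusters of warnings occur at the asymptotic rate $|v|\,r^\alpha\,\oF(\log u)$.
\end{example}

\begin{example}\label{cyclic}\rm
The following network is modelled on the cyclic competition of May and Leonard \cite{ML}. Take exponential risk, $\mu=\one$ and
$$
C=\begin{pmatrix}1&3&0\\0&1&3\\3&0&1\end{pmatrix}.
$$
All principal minors are positive, and $C^{-1}\mu=\one/4$. The function $W(x):=\ell(x)-(x_1+x_2+x_3)/3$ is convex, Lipschitz and unbounded above. By convexity,
$$
\cA W\ge\langle\mu-C\lambda,\ \Theta-\one/3\rangle=\tfrac12\Lambda\,\|\Theta-\one/3\|^2,
$$
which is positive on $\{W>\log3\}$. By \eqref{no}, the network is not stable, whatever the laws $F_j$. A criterion for arbitrary transfer matrices remains open.
\end{example}

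\end{document}
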